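# A short proof of the Koszul criterion for algebras of layered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In math/0508303 Retakh, Serconek and Wilson stated that the algebra $A(\Gamma)$ of every uniform layered graph is Koszul. That statement is known to be false. We give a short, self-contained proof of the exact replacement: $A(\Gamma)$ is Koszul if and only if $\Gamma$ is Cohen–Macaulay.

## 0. Introduction

Gelfand, Retakh, Serconek and Wilson [GRSW] attached a graded algebra $A(\Gamma)$ to each layered graph $\Gamma$. The Boolean lattice gives the algebra $Q_n$ of pseudo-roots [GRW], which was shown to be Koszul in [SW, Pi]. The main theorem of [RSW1] asserts that $A(\Gamma)$ is Koszul whenever $\Gamma$ is uniform and has a unique minimal vertex.

**That theorem is false, so it cannot be proved at its stated strength.** Cassidy and Shelton found a counterexample, and the theorem was retracted; see [CPS, RSW2]. In Example 5.4 we verify the smallest counterexample, due to Nacin [N], and in Remark 5.5 we point to a false step in the original argument.

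We prove instead that $A(\Gamma)$ is Koszul exactly when $\Gamma$ is *Cohen–Macaulay*; see Definition 5.1 and Theorem 5.2. This covers every graph for which the conclusion of [RSW1] is true, including the modular lattices singled out there. Along the way we compute $\operatorname{Tor}^{A(\Gamma)}(F,F)$ for every $\Gamma$.

The closest earlier results concern finite graphs and an associated graded algebra $\operatorname{gr}A(\Gamma)$. Kloefkorn and Shelton [KS] and Shelton [Sh] showed that $\operatorname{gr}A(\Gamma)$ is Koszul if and only if $\Gamma$ is Cohen–Macaulay. The "if" half of Theorem 5.2 is therefore theirs. The other half amounts to saying that Koszulity passes from $A(\Gamma)$ to $\operatorname{gr}A(\Gamma)$. This is asserted in passing in [N], but the later paper [KS] records it as unknown, and we know of no earlier proof.

Several ideas below come from [Sh]. Our complex has the same generators as Shelton's resolution over $\operatorname{gr}A(\Gamma)$, and the cones in Section 3 play the part of his contracting homotopy. The exact sequence in Section 4 adapts one used in [KS, Sh]. Shelton observed that his differential does not give a resolution over $A(\Gamma)$ itself. The new points are the terms with $k\ge1$ in formula (3), which repair this, and the induction in Proposition 3.1.

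The shortest earlier route to the "if" half known to us has three stages: the basis theorem of [GRSW], Shelton's homotopy written in that basis, and a spectral sequence leading from $\operatorname{gr}A(\Gamma)$ back to $A(\Gamma)$. Here one induction on degree replaces all three and yields both halves. We use only division of polynomials and elementary homological algebra. No result of the papers above is assumed.

## 1. The algebra $A(\Gamma)$ in terms of polynomial division

Let $F$ be a field. Throughout, $\Gamma=(V,E)$ is a **layered graph with a unique minimal vertex**. Thus $V=V_0\sqcup\dots\sqcup V_n$, each edge goes from some $V_i$ to $V_{i-1}$, $V_0=\{*\}$, and an edge leaves every vertex other than $*$. The layers may be infinite. Write $|v|=i$ for $v\in V_i$, and $v>w$ if a path of positive length leads from $v$ to $w$. Then $V$ is a poset with least element $*$.

**Definition 1.1.** The graded algebra $A=A(\Gamma)$ is generated by the edges, in degree 1, subject to the coefficientwise relations
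$$(t-e_1)\cdots(t-e_k)=(t-f_1)\cdots(t-f_k)$$
for all paths $(e_1,\dots,e_k)$ and $(f_1,\dots,f_k)$ with the same endpoints. Here $t$ is a central variable.

Reversing the coefficients gives the form with factors $1-te_i$ used in [RSW1].

For $v\ge w$, let $P_{vw}\in A[t]$ be the above product along any path from $v$ to $w$, with $P_{vv}=1$. It is monic of degree $|v|-|w|$. Its coefficient of $t^k$, written $P_{vw}^{(k)}$, has degree $|v|-|w|-k$ in $A$. Put $p_{vw}=P_{vw}^{(0)}$. For $u\ge v\ge w$ we have
$$P_{uv}P_{vw}=P_{uw},\qquad p_{uv}p_{vw}=p_{uw}. \tag{1}$$
Finally, write
$$P_v=P_{v*}=t^{|v|}+\sum_{0\le m<|v|}x_{v,m}t^m .$$

We shall use the $x_{v,m}$ as generators. Let $X$ be the vector space with basis $\tilde x_{v,m}$, where $0\le m<|v|$. Let $T$ be its tensor algebra, and put $\tilde P_v=t^{|v|}+\sum_m\tilde x_{v,m}t^m$. Over any ring, division by a monic polynomial has a unique quotient and remainder. So for $v>w$ we may write uniquely in $T[t]$
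$$\tilde P_v=\tilde P_{vw}\tilde P_w-R_{vw},\qquad \deg_t R_{vw}<|w|.$$
The coefficients of $R_{vw}$ are
$$r_{v,w,m}=\sum_{k=0}^m\tilde P_{vw}^{(k)}\,\tilde x_{w,m-k}-\tilde x_{v,m},\qquad 0\le m<|w|. \tag{2}$$
Let $I$ be the ideal generated by all the $r_{v,w,m}$.

**Lemma 1.2.** *The map $\tilde x_{v,m}\mapsto x_{v,m}$ induces an isomorphism $T/I\cong A$ taking $\tilde P_{vw}$ to $P_{vw}$.*

*Proof.* Since $P_v=P_{vw}P_w$, uniqueness of division shows that $\tilde P_{vw}\mapsto P_{vw}$ and $R_{vw}\mapsto0$. This gives a homomorphism $T/I\to A$.

Now work over $T/I$. For an edge $e$ from $v$ to $w$, define $\tilde e$ by $\tilde P_{vw}=t-\tilde e$. For any path $(e_1,\dots,e_k)$ from $v$ to $w$ we get
$$(t-\tilde e_1)\cdots(t-\tilde e_k)\tilde P_w=\tilde P_v .$$
By uniqueness again, the product of the linear factors is $\tilde P_{vw}$, whichever path is chosen. Hence $e\mapsto\tilde e$ defines a homomorphism $A\to T/I$ taking $P_v$ to $\tilde P_v$. The two homomorphisms are mutually inverse on generators. $\square$

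## 2. A complex of free $A(\Gamma)$-modules

**Definition 2.1.** For $i\ge0$, let $K_i$ be the free left $A$-module on the symbols
$$[v_0,\dots,v_i]_m,\qquad v_0>\dots>v_i,\quad 0\le m<|v_i| .$$
Such a symbol has degree $|v_0|-m$, which is always positive. For $i\ge1$, define the $A$-linear map $d:K_i\to K_{i-1}$ by
$$d[v_0,\dots,v_i]_m=\sum_{k=0}^m P_{v_0v_1}^{(k)}[v_1,\dots,v_i]_{m-k}+\sum_{r=1}^i(-1)^r[v_0,\dots,\widehat{v_r},\dots,v_i]_m . \tag{3}$$

The map $d$ preserves degree. To see that $d^2=0$, write $d=\sum_{r\ge0}(-1)^r\partial_r$, where $\partial_0$ is the first sum in (3) and $\partial_r$ omits $v_r$ for $r\geq1$. It suffices to check the usual identities $\partial_r\partial_s=\partial_{s-1}\partial_r$ for $r<s$. All are immediate except $\partial_0\partial_1=\partial_0\partial_0$, and that one follows from $P_{v_0v_2}=P_{v_0v_1}P_{v_1v_2}$.

Let $A_+$ be the augmentation ideal of $A$. Define the $A$-linear map $\varepsilon:K_0\to A_+$ by $\varepsilon[v]_m=x_{v,m}$.

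**Lemma 2.2.** *The map $\varepsilon$ induces an isomorphism $H_0(K)\cong A_+$.*

*Proof.* By Lemma 1.2 we have $A_+=TX/I$ and $K_0=A\otimes X=TX/IX$, and $\varepsilon$ is the natural surjection. Its kernel is $I/IX$. Since $T=F\oplus TX$, we have
$$I=\sum T\,r_{v,w,m}+IX.$$
So the kernel is generated as a left module by the classes of the $r_{v,w,m}$. By (2), these classes are the elements $d[v,w]_m$. $\square$

## 3. The complex $K$ is a resolution

The **order complex** of a poset is the simplicial complex whose simplices are its finite chains. All simplicial homology has coefficients in $F$.

Let $K^{<m}$ be the subcomplex of $K$ generated by the symbols with subscript less than $m$. Then $K^{<0}=0$ and $K^{<n}=K$. Put $G^m=K^{<m+1}/K^{<m}$. In $G^m$ the first sum in (3) reduces to the single term $p_{v_0v_1}[v_1,\dots,v_i]_m$. By Lemma 2.2,
$$H_0(K/K^{<m})=A_+/J_m,$$
where $J_m$ is the left ideal generated by all $x_{v,k}$ with $k<m$.

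For each vertex $w$, choose a graded subspace $N_w\subseteq A$ with
$$A=N_w\oplus\sum_{v>w}A\,p_{vw},$$
and consider the linear map
$$\phi_w:\bigoplus_{u\ge w}N_u\longrightarrow A,\qquad (b_u)\longmapsto\sum_u b_u\,p_{uw}.$$
By (1) and descending induction on $|w|$, every $\phi_w$ is surjective. We shift the grading of the summand $N_u$ up by $|u|-|w|$, so that $\phi_w$ preserves degree.

The injectivity of $\phi_w$ is our substitute for the basis theorem of [GRSW]. We prove it together with exactness.

**Proposition 3.1.** *Every $\phi_w$ is bijective, and $H_i(K)=0$ for $i>0$. Thus $K$ is a free resolution of $A_+$.*

*Proof.* Fix $j\ge0$ and assume that every $\phi_w$ is bijective in degrees less than $j$. For $j=0$ this is vacuous. We prove both assertions in degree $j$.

*Step 1: the homology of $G^m$.* For $|u|>m$, let $C(u,m)$ be the simplicial chain complex of the order complex of $\{v: v\le u,\ |v|>m\}$. Define
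$$\Phi:\bigoplus_{|u|>m}N_u\otimes C(u,m)\longrightarrow G^m,\qquad b\otimes(v_0,\dots,v_i)\longmapsto b\,p_{uv_0}[v_0,\dots,v_i]_m .$$
This is a chain map, because $p_{uv_0}p_{v_0v_1}=p_{uv_1}$. It preserves degree if $b\otimes(v_0,\dots,v_i)$ is given degree $\deg b+|u|-m$.

A fixed chain $(v_0,\dots,v_i)$ with $|v_i|>m$ occurs in $C(u,m)$ exactly when $u\ge v_0$. On the coefficients of that chain, $\Phi$ is the map $\phi_{v_0}$. In total degree $j$ these coefficients have degree $j-(|v_0|-m)<j$. By the induction hypothesis, $\Phi$ is an isomorphism in degree $j$.

Each $C(u,m)$ is the chain complex of a cone with apex $u$. Therefore, in degree $j$,
$$H_i(G^m)=0\quad(i>0),\qquad \bigoplus_{|u|>m}N_u\ \xrightarrow{\ \sim\ }\ H_0(G^m), \tag{4}$$
where the isomorphism sends $(b_u)$ to the class of $\sum b_u[u]_m$.

*Step 2: exactness.* Consider the exact sequences
$$0\to G^m\to K/K^{<m}\to K/K^{<m+1}\to0 .$$
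By (4) and descending induction on $m$, we have $H_i(K/K^{<m})=0$ in degree $j$ for all $i>0$ and all $m$. The case $m=0$ is the required exactness of $K$.

The vanishing of $H_1(K/K^{<m+1})$ also shows that $H_0(G^m)\to A_+/J_m$ is injective in degree $j$. By (4), so is
$$\bigoplus_{|u|>m}N_u\longrightarrow A_+/J_m,\qquad (b_u)\longmapsto\sum_u b_u\,x_{u,m}. \tag{5}$$

*Step 3: injectivity of $\phi_w$.* Put $m=|w|$. For $u>w$, comparing the coefficients of $t^m$ in $P_u=P_{uw}P_w$ gives
$$x_{u,m}=p_{uw}+\sum_{k=1}^mP_{uw}^{(k)}x_{w,m-k}\equiv p_{uw}\pmod{J_m}.$$
Suppose that $(b_u)$ has degree $j$ and $\sum_{u\ge w}b_up_{uw}=0$. Then $b_w=0$ by the choice of $N_w$. Since $J_m$ is a left ideal, the congruence gives $\sum_{u>w}b_ux_{u,m}\in J_m$. The injectivity of (5) now forces every $b_u$ to vanish. So $\phi_w$ is bijective in degree $j$. $\square$

## 4. The groups $\operatorname{Tor}^{A(\Gamma)}(F,F)$

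Write $\operatorname{Tor}_{i,j}$ for the component of degree $j$ of $\operatorname{Tor}^A_i(F,F)$.

**Definition 4.1.** Let $\Delta$ be the order complex of $V$. The **span** of a chain $v_0>\dots>v_i$ is $|v_0|-|v_i|$. Let $\Delta_j\subseteq\Delta$ be the subcomplex of chains of span less than $j$.

Thus $\dim\Delta_j\le j-1$, and $\Delta_j=\Delta$ for $j>n$.

**Theorem 4.2.** *For $i\ge0$ and $j\ge1$,*
$$\operatorname{Tor}_{i,j}\cong\tilde H_{i-1}(\Delta_j)\cong H_i(\Delta,\Delta_j).$$

*Proof.* All three groups vanish for $i=0$. For $i\ge1$, Proposition 3.1 gives
$$\operatorname{Tor}_i^A(F,F)\cong\operatorname{Tor}^A_{i-1}(F,A_+)\cong H_{i-1}(F\otimes_AK).$$
A symbol of degree $j$ has subscript $m=|v_0|-j$. So the degree $j$ part of $F\otimes_AK$ has as a basis the chains of span less than $j$ with $|v_0|\ge j$.

Modulo $A_+$ we have $P_{v_0v_1}=t^{|v_0|-|v_1|}$. Hence $\partial_0$ omits $v_0$ if $|v_1|\ge j$, and is zero otherwise. We obtain the chain complex of $\Delta_j$ relative to the order complex of $\{v:|v|<j\}$. The latter is a cone with apex $*$, which gives the first isomorphism. The second holds because $\Delta$ is also a cone with apex $*$. $\square$

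For $v>w$, let $\tilde H_k(w,v)$ denote the reduced homology of the order complex of the open interval $(w,v)=\{u:w<u<v\}$. As usual, the empty complex has $\tilde H_{-1}=F$. Put
$$L_{i,j}=\bigoplus_{v>w,\ |v|-|w|=j}\tilde H_{i-2}(w,v).$$

**Corollary 4.3.** *For $i\ge0$ and $j\ge1$ there is an exact sequence*
$$\operatorname{Tor}_{i+1,j+1}\to L_{i,j}\to\operatorname{Tor}_{i,j}\to\operatorname{Tor}_{i,j+1}.$$

*Proof.* The relative chain complex of $(\Delta_{j+1},\Delta_j)$ has as a basis the chains of span exactly $j$. Omitting an endpoint lowers the span, so this complex is a direct sum over the pairs of endpoints $v>w$. Up to sign, the summand for $v>w$ is the augmented chain complex of $(w,v)$, shifted by 2. Thus $H_i(\Delta_{j+1},\Delta_j)=L_{i,j}$. Now apply Theorem 4.2 to the homology sequence of the triple $(\Delta,\Delta_{j+1},\Delta_j)$. $\square$

## 5. When $A(\Gamma)$ is Koszul

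The algebra $A$ is **Koszul** if $\operatorname{Tor}_{i,j}=0$ for $i\ne j$. For $j=0$ this condition is automatic.

**Definition 5.1.** The graph $\Gamma$ is **Cohen–Macaulay** over $F$ if $\tilde H_k(w,v)=0$ whenever $v>w$ and $k\ne|v|-|w|-2$. Equivalently, $L_{i,j}=0$ for $i\ne j$.

The order complex of $(w,v)$ has dimension $|v|-|w|-2$, so only smaller values of $k$ need checking.

**Theorem 5.2.** *For a layered graph $\Gamma$ with a unique minimal vertex, $A(\Gamma)$ is Koszul if and only if $\Gamma$ is Cohen–Macaulay over $F$.*

*Proof.* Suppose that $A$ is Koszul and $i\neq j$. Then both neighbours of $L_{i,j}$ in Corollary 4.3 vanish, so $L_{i,j}=0$.

Conversely, suppose that $\Gamma$ is Cohen–Macaulay, and let $j\ge1$. If $i>j$, then $\operatorname{Tor}_{i,j}=\tilde H_{i-1}(\Delta_j)=0$, since $\dim\Delta_j\le j-1$. If $i<j$, then Corollary 4.3 gives injections
$$\operatorname{Tor}_{i,j}\hookrightarrow\operatorname{Tor}_{i,j+1}\hookrightarrow\operatorname{Tor}_{i,j+2}\hookrightarrow\cdots .$$
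For $l>n$ we have $\operatorname{Tor}_{i,l}=H_i(\Delta,\Delta)=0$. Hence $\operatorname{Tor}_{i,j}=0$. $\square$

It remains to compare this with the statement in [RSW1]. There $\Gamma$ is called **uniform** if the following holds for each $v$ with $|v|\ge2$: any two vertices covered by $v$ are joined by a sequence of vertices covered by $v$, in which consecutive terms cover a common vertex. We recover two known cases in which the original statement is correct.

**Corollary 5.3.** *(a) If $n\le3$, then $A(\Gamma)$ is Koszul if and only if $\Gamma$ is uniform.*

*(b) If $\Gamma$ is the Hasse graph of a modular lattice of finite height, then $A(\Gamma)$ is Koszul. In particular, $Q_n$ is Koszul.*

*Proof.* (a) The condition in Definition 5.1 is automatic when $|v|-|w|\le2$, and uniformity is automatic at vertices of level 2. For $|v|=3$, both conditions say that $(*,v)$ is connected.

(b) Let $v>w$ with $l=|v|-|w|\ge2$. Let $S$ be a finite nonempty set of maximal elements of $(w,v)$. We claim that the order complex of $\bigcup_{u\in S}(w,u]$ has no reduced homology below dimension $l-2$. This is clear if $l=2$ or $S$ has one element, and we use induction on $l$ and then on the size of $S$.

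Fix $u\in S$. The cone $(w,u]$ meets the union of the other intervals in $\bigcup_{u'\in S\setminus\{u\}}(w,u\wedge u']$. By modularity, $u$ covers each $u\wedge u'$. So by induction the intersection has no reduced homology below dimension $l-3$, and the Mayer–Vietoris sequence proves the claim. Every cycle in $(w,v)$ lies in one of these finite unions, so $\Gamma$ is Cohen–Macaulay. $\square$

**Example 5.4** (Nacin [N]). Take the layers
$$V_4=\{v\},\quad V_3=\{a_1,a_2\},\quad V_2=\{b_1,b_2,b_3\},\quad V_1=\{c_1,c_2\},\quad V_0=\{*\},$$
and the thirteen edges
$$v\to a_i,\quad a_i\to b_i,\quad a_i\to b_3,\quad b_i\to c_1,\quad b_i\to c_2,\quad c_i\to *\quad(i=1,2),\qquad b_3\to c_2 .$$
Both $a_i$ cover $b_3$, all three vertices of $V_2$ cover $c_2$, and both $c_i$ cover $*$. So the graph is uniform.

However, $(c_1,v)$ is the disjoint union of the chains $a_1>b_1$ and $a_2>b_2$. Thus $\tilde H_0(c_1,v)\ne0$, whereas $|v|-|c_1|-2=1$. By Theorem 5.2, $A(\Gamma)$ is not Koszul over any field.

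**Remark 5.5.** Lemma 4.4 of [RSW1] fails for this graph. In the notation of that paper, its case $j=2$, $l=0$ reads
$$P_2(v)\mathbf V\cap\mathbf R^{(2)}=g_3\bigl(S_1(v)\mathbf V^2\cap\mathbf R^{(3)}\bigr).$$
The left side contains $(b_1-b_2)(c_1-c_2)\ne0$. On the right, an element of $S_1(v)\mathbf V^2\cap\mathbf R\mathbf V$ has the form
$$a_1(b_1-b_3)y_1+a_2(b_2-b_3)y_2.$$
It lies in $\mathbf V\mathbf R$ only if $y_1,y_2\in P_1(b_3)$, and $P_1(b_3)=0$ because $b_3$ covers just one vertex. So the right side is zero.
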